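\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\Gs}{\sigma}
\newcommand{\GO}{\Omega}
\newcommand{\Go}{\omega}
\newcommand{\GG}{\Gamma}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\mom}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title{Weakly neutral coatings of arbitrary cores:\\ the sharp condition on the conductivities}
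\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inclusion of core-shell structure is weakly neutral if its polarization tensor vanishes. We determine, in every dimension $d\ge2$, the conductivities for which a core of arbitrary shape can be made weakly neutral by a suitable shell. The conductivity of the matrix has to lie between those of the core and the shell. If $K_c,K_s>1$ are the contrasts of the core and the shell with the matrix, then every core can be coated if and only if $K_s-1\ge(d-1)(K_c-1)$. Under this condition the shell can be chosen so that the perturbation of all uniform fields decays faster than any prescribed power of the distance. If the condition fails, no sufficiently flat core can be coated. In two and three dimensions we also show that each individual core has a critical contrast which separates existence from non-existence.
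\end{abstract}

\section{Introduction}

Let $d\ge2$. By a \emph{core} we mean a bounded Lipschitz domain $D\subset\R^d$ whose exterior $\R^d\setminus\ol D$ is connected. A \emph{coating} of $D$ is a domain $\GO$ of the same kind which contains $\ol D$, and $\GO\setminus D$ is the \emph{shell}. In the plane this says that $D$ and $\GO$ are simply connected. Given positive numbers $\Gs_c$, $\Gs_s$ and $\Gs_m$, put
$$
\Gs=\Gs_c\chi_D+\Gs_s\chi_{\GO\setminus D}+\Gs_m\chi_{\R^d\setminus\GO},
$$
and for $a\in\R^d$ let $u=u_a$ solve
\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\Gs\nabla u=0 &\mbox{in }\R^d,\\
u(x)-a\cdot x=O(|x|^{1-d})&\mbox{as }|x|\to\infty .
\end{cases}
\end{equation}

The inclusion $(\GO,D)$ is \emph{neutral} if $u_a=a\cdot x$ outside $\GO$ for all $a$. Concentric balls with the right ratio of radii have this property \cite{HS}. They are the only examples in two dimensions \cite{KL2d,MS}, and also in three dimensions when $\Gs_c>\Gs_s$ \cite{KLS3d}. For other shapes one has to ask for less. We call $(\GO,D)$, or the coating $\GO$, \emph{neutral of order $N$} if
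\begin{equation}\label{orderN}
u_a(x)-a\cdot x=O(|x|^{1-d-N})\quad\mbox{as }|x|\to\infty,\quad\mbox{for all }a\in\R^d .
\end{equation}
Neutrality of order $1$ is known as \emph{weak neutrality}. It means that the polarization tensor (PT), the symmetric matrix which gives the dipole term of $u_a-a\cdot x$, is zero. If $\Gs_c\ne\Gs_m$, this can happen only when
\begin{equation}\label{between}
\Gs_m\mbox{ lies strictly between }\Gs_c\mbox{ and }\Gs_s
\end{equation}
(see section \ref{sec:PT}), and we assume \eqref{between} throughout. Kang, Li and Sakaguchi \cite{KLS} raised the following question.

\begin{itemize}
\item[]
{\bf Weakly neutral inclusion problem}. {\it Does a given core $D$, whatever its shape, have a weakly neutral coating?}
\end{itemize}

They proved that it does, for all conductivities satisfying \eqref{between}, if $D$ is close to a disk in the $W^{2,\infty}$ sense. They also pointed out that the case of ellipses was open. Their theorem was extended to perturbations of balls in $\R^3$ in \cite{KLSball}. The survey \cite{JKLS} restates the problem and gives an explicit coating for planar cores whose exterior conformal map has a vanishing leading coefficient. Recently Deng, Liu and Tao \cite{DLT} showed that if both $D$ and $\GO$ are invariant under a rotation of the plane of order $Q\ge3$, then exactly one value of $\Gs_s$ makes the inclusion weakly neutral, and the symmetry then gives order $Q-2$. Several coatings with adjustable conductivities have been used to cancel generalized polarization tensors, for radial structures in \cite{AKLL,SD} and for symmetric or nearly radial ones in \cite{DLT}. Imperfect interfaces are used in place of a shell in \cite{KL}. To our knowledge, all existence theorems for a perfectly bonded shell assume that the core is nearly round or has some special structure, and no core was known for which the problem has no solution.

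The purpose of this paper is to settle the problem. The answer depends on the contrasts
$$
K_c:=\max\Big\{\frac{\Gs_c}{\Gs_m},\frac{\Gs_m}{\Gs_c}\Big\},\qquad
K_s:=\max\Big\{\frac{\Gs_s}{\Gs_m},\frac{\Gs_m}{\Gs_s}\Big\}.
$$

\begin{thm}\label{thm:main}
Let $d\ge2$ and assume \eqref{between}. The following are equivalent.
\begin{itemize}
\item[(i)] Every core has a weakly neutral coating.
\item[(ii)] For every $N\geq 1$, every core has a smooth coating which is neutral of order $N$.
\item[(iii)] The contrasts satisfy
\begin{equation}\label{sharp}
K_s-1\ge(d-1)(K_c-1).
\end{equation}
\end{itemize}
\end{thm}

In the plane, \eqref{sharp} says that $\Gs_m$ lies between $\Gs_c$ and the geometric mean $\sqrt{\Gs_c\Gs_s}$, the latter value included. In every dimension, if $\Gs_c\neq\Gs_m$ are given, a single shell material serves for all cores and all orders.

Theorem \ref{thm:main} follows from two more precise results. For a definite symmetric matrix $M$, let $0<\lambda_1\le\dots\le\lambda_d$ be the absolute values of the eigenvalues. We measure the anisotropy of $M$ by
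$$
\alpha(M):=\sum_{i=2}^d\Big(\frac{\lambda_i}{\lambda_1}-1\Big).
$$
Let $M_D$ be the PT of the uncoated core, and let
$$
\gamma:=\begin{cases}K_s-1&\mbox{if }\Gs_s<\Gs_m,\\ (K_s-1)/(d-1)&\mbox{if }\Gs_s>\Gs_m.\end{cases}
$$
We say that $D$ is star-shaped if $D=\{r\Go : |\Go|=1,\ 0\le r<\rho(\Go)\}$ for a positive continuous function $\rho$, called its radial function.

\begin{thm}\label{thm:exist}
If $\alpha(M_D)<\gamma$, then for every $N\geq 1$ the core $D$ has a smooth coating which is neutral of order $N$. If $D$ is star-shaped, the coating can be chosen star-shaped, with a radial function which is a finite sum of spherical harmonics.
\end{thm}

\begin{thm}\label{thm:flat}
Let $D$ be any core, and let $D_t:=\{(x',tx_d):(x',x_d)\in D\}$. For all sufficiently small $t>0$ the following hold.
\begin{itemize}
\item[(i)] If \eqref{sharp} fails, then $D_t$ has no weakly neutral coating. In fact, no bounded measurable set filled with the shell material makes the PT vanish.
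\item[(ii)] Whether or not \eqref{sharp} holds, $D_t$ has no convex weakly neutral coating.
\end{itemize}
\end{thm}

We can also say which cores can be coated under \eqref{between} alone, as disks can.

\begin{cor}\label{cor:scalar}
Fix $\Gs_c\ne\Gs_m$. A core $D$ has a weakly neutral coating for every $\Gs_s$ satisfying \eqref{between} if and only if $M_D$ is a multiple of the identity.
\end{cor}

For the remaining cores, in two and three dimensions, there is a single transition.

\begin{thm}\label{thm:critical}
Let $d=2$ or $3$. Fix $D$ and $\Gs_c\neq\Gs_m$, and let $\Gs_s$ vary subject to \eqref{between}. There is a number $K^*$, with $1\le K^*<1+(d-1)(K_c-1)$, which has the following properties.
\begin{itemize}
\item[(i)] If $K_s>K^*$, then for every $N$ the core has a smooth coating which is neutral of order $N$.
\item[(ii)] If $K_s<K^*$, then it has no weakly neutral coating.
\item[(iii)] If $d=2$ and $K_s=K^*$, then it has no smooth weakly neutral coating.
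\end{itemize}
\end{thm}

Thus a planar core which has one smooth weakly neutral coating has coatings of every order, made of the same material. For an ellipse with semi-axes $p>q$, the classical formula for $M_D$ (see \cite{AK}) and the results above give
$$
1<K^*\le\frac{K_c\,p+q}{p+K_c\,q}<K_c,\qquad K^*\to K_c\quad\mbox{as } q/p\to0 .
$$
We have no formula for $K^*$, and we do not decide the case $K_s=K^*$ in three dimensions.

Since $M_D$ is continuous in $D$ with respect to convergence in measure within a fixed ball (Proposition \ref{prop:stab}), Theorem \ref{thm:exist} applies to all $L^\infty$-small perturbations of a ball. It therefore contains the existence of a weakly neutral coating proved in \cite{KLS,KLSball}. It does not give the further information, obtained there, that the coating is nearly round and depends continuously on the core. Our coatings have long thin arms, and Theorem \ref{thm:flat} (ii) shows that convex ones would not suffice. Also, \eqref{orderN} concerns uniform incident fields, whereas \cite{AKLL,DLT,SD} treat incident fields of higher degree too.

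We now outline the proofs. For existence, we attach to the core finitely many long thin rods of shell material. These do not interact in the limit, so the multipole moments become affine functions of the volumes of the rods. A duality argument shows that positive volumes can cancel all moments up to order $N$, and Brouwer's theorem makes the cancellation exact. For non-existence, we prove a trace inequality which remains valid however closely the shell interacts with a flat core. Theorem \ref{thm:critical} is proved by inserting laminates into a weakly neutral inclusion.

Several of the ideas used here have a history. Thin inclusions are known to be extremal for the Hashin--Shtrikman bounds on the PT \cite{ACKKL,CV}. Fixed point arguments which turn asymptotic invisibility into exact invisibility appear in \cite{CHS} and, with thin chimneys in a waveguide, in \cite{BCN}. The use of null Lagrangians to prove bounds is the translation method \cite{Milton}, and variations by thin layers go back to Lurie \cite{Lurie}.

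The paper is organized as follows. Section \ref{sec:PT} collects formulas for the PT, and section \ref{sec:stab} contains the limit statements that we need. Theorem \ref{thm:exist} and Corollary \ref{cor:scalar} are proved in section \ref{sec:exist}, Theorems \ref{thm:flat} and \ref{thm:main} in section \ref{sec:flat}, and Theorem \ref{thm:critical} in section \ref{sec:critical}.

\section{Preliminary: polarization fields and PT}\label{sec:PT}

From now on we normalize $\Gs_m=1$ and write $k_c=\Gs_c$ and $k=\Gs_s$. By a \emph{conductivity} we mean a measurable field $\Gs$ of symmetric matrices, equal to $I$ outside a bounded set, such that $\kappa^{-1}I\le\Gs\le\kappa I$ for some $\kappa$. Scalars are identified with multiples of $I$. We write $\la\ ,\ \ra$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\R^d)^d$, with a subscript $S$ if the integration is over $S$. We put $A:B=\tr(A^\top B)$.

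Let $\Gcal\subset L^2$ be the subspace of gradient fields, in which the gradients of test functions are dense. The orthogonal projection $\GG$ onto $\Gcal$ is the Fourier multiplier with symbol $\xi\xi^\top/|\xi|^2$. By the Lax--Milgram theorem there is a unique field $\nabla u_a\in a+\Gcal$ such that $\Gs\nabla u_a-a\perp\Gcal$, and this solves \eqref{main}. The \emph{polarization field} $P_a:=(\Gs-1)\nabla u_a$ satisfies
\begin{equation}\label{LS}
\nabla u_a=a-\GG P_a,\qquad P_a=(\Gs-1)(a-\GG P_a).
\end{equation}
The PT is defined by $M(\Gs)a:=\int P_a\,dx$. For a bounded measurable set $S\subset\R^d\setminus D$, we denote by $M(D,S)$ the PT of the conductivity which equals $k_c$ on $D$, $k$ on $S$, and $1$ elsewhere.

If $G$ is the fundamental solution of the Laplacian, then $u_a(x)-a\cdot x=\int\nabla_yG(x-y)\cdot P_a(y)\,dy$ for large $|x|$. The term of degree $n$ in the Taylor expansion of $G(x-y)$ in $y$ is harmonic in $y$ and is $O(|x|^{2-d-n})$ for $n\geq1$. Hence weak neutrality is equivalent to $M(\Gs)=0$, and \eqref{orderN} holds if
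\begin{equation}\label{moments}
\int\nabla h\cdot P_a\,dx=0\quad\mbox{for all $a$ and all harmonic polynomials $h$ of degree at most $N$}.
\end{equation}

Let $\Gs^0$ be a second conductivity, with corresponding $u_a^0$ and $P_a^0$. Insert $a=\nabla u_a^0+\GG P_a^0$ into $\int a\cdot P_b$, insert $b=\nabla u_b+\GG P_b$ into $\int b\cdot P_a^0$, and subtract. This gives
\begin{equation}\label{diff}
a\cdot M(\Gs)b-b\cdot M(\Gs^0)a=\int\nabla u_a^0\cdot(\Gs-\Gs^0)\nabla u_b\,dx .
\end{equation}
In particular, the PT is symmetric.

Suppose now that $\Gs^0$ is scalar and equals $1$ on a bounded set $S$, and that $\Gs=\Gs^0+(k-1)\chi_S$, where $k$ is any positive number. For $F\in L^2(S)^d$, extended by zero, let $\nabla\phi\in\Gcal$ be determined by
\begin{equation}\label{Tdef}
\Gs^0\nabla\phi-F\perp\Gcal,
\end{equation}
and put $TF:=\nabla\phi|_S$. The operator $T$ is self-adjoint and $\la F,TF\ra_S=\int\Gs^0|\nabla\phi|^2\ge\|TF\|_S^2$, so $0\le T\le I$. If $F=(k-1)\nabla u_a|_S$, then $\nabla\phi=\nabla u_a^0-\nabla u_a$. Thus \eqref{diff} becomes
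\begin{equation}\label{resolvent}
a\cdot\big(M(\Gs)-M(\Gs^0)\big)a=(k-1)\la\nabla u_a^0,R\nabla u_a^0\ra_S,\qquad R:=(I+(k-1)T)^{-1}.
\end{equation}
The spectrum of $R$ lies between $1$ and $1/k$. Hence $M_D$ is definite with the sign of $k_c-1$, and adding a shell changes the PT in the direction given by the sign of $k-1$. This explains \eqref{between}. The function $x\mapsto(1+(k-1)x)^{-1}$ is convex on $[0,1]$, so the spectral theorem also gives
\begin{equation}\label{jensen}
\frac1{1+(k-1)\tau}\le\la F,RF\ra_S\le1+\Big(\frac1k-1\Big)\tau\qquad\mbox{if }\|F\|_S=1,\quad\tau=\la F,TF\ra_S .
\end{equation}

The next proposition is a form of known bounds on the PT (see \cite{AK,CV}). We include the proof because we need strict inequalities.

\begin{prop}\label{prop:core}
We have $\alpha(M_D)<(d-1)(K_c-1)$ if $k_c>1$, and $\alpha(M_D)<K_c-1$ if $k_c<1$. In particular, \eqref{sharp} implies that $\alpha(M_D)<\gamma$ for every core.
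\end{prop}

\begin{proof}
Apply the above with $\Gs^0=1$, $S=D$, and $k_c$ in place of $k$. Let $a_1,\dots,a_d$ be orthonormal eigenvectors of $M_D$ and let $F_i=|D|^{-1/2}\chi_Da_i$. The eigenvalues are $(k_c-1)|D|\beta_i$, where $\beta_i=\la F_i,RF_i\ra_D$. By Plancherel's theorem, the numbers $\tau_i=\la F_i,\GG F_i\ra$ are positive and their sum is $1$. If $k_c>1$, then \eqref{jensen} gives $1/k_c\le\beta_i<1$. If $k_c<1$, it gives $\beta_i>1$ and $\sum_i\beta_i\le d+K_c-1$. The stated bounds follow.
\end{proof}

\section{Stability properties of the polarization fields}\label{sec:stab}

\begin{prop}\label{prop:stab}
For every $P\in L^2$,
\begin{equation}\label{residual}
\|P-P_a\|\le(1+\kappa^2)\,\|P-(\Gs-1)(a-\GG P)\| .
\end{equation}
If $\Gs_n-\Gs\to0$ in $L^1$, with a common bound $\kappa$, then the polarization fields and the fields $\nabla u_a-a$ converge in $L^2$.
\end{prop}

\begin{proof}
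Let $W=P-P_a$ and $F=P-(\Gs-1)(a-\GG P)$. By \eqref{LS}, $F=W+(\Gs-1)\GG W$. Hence $\la F,\GG W\ra=\la\Gs\GG W,\GG W\ra$, so that $\|\GG W\|\le\kappa\|F\|$, and \eqref{residual} follows. For the second assertion, apply \eqref{residual} to $\Gs_n$, taking for $P$ the polarization field of $\Gs$. The field on the right-hand side is then $(\Gs-\Gs_n)\nabla u_a$, which tends to $0$ in $L^2$.
\end{proof}

We next consider strongly anisotropic changes of scale. Let $\Pi$ be the orthogonal projection onto a subspace $V\neq\{0\}$ of $\R^d$, and let $\Theta=\delta\Pi+\delta'(I-\Pi)$ with $\delta,\delta'>0$. The operator $F\mapsto(\GG(F\circ\Theta^{-1}))\circ\Theta$ has the symbol of $\GG$ evaluated at $\Theta^{-1}\xi$. By dominated convergence,
\begin{equation}\label{scaling}
\big(\GG(F\circ\Theta^{-1})\big)\circ\Theta\to\GG_VF\quad\mbox{in $L^2$ as }\delta/\delta'\to0,
\end{equation}
where $\GG_V$ has the symbol $(\Pi\xi)(\Pi\xi)^\top/|\Pi\xi|^2$. On each affine subspace parallel to $V$, the operator $\GG_V$ projects $\Pi F$ onto the gradient fields of that subspace. Since the operators in \eqref{scaling} have norm $1$, the field $F$ may be replaced on the left by a sequence converging to $F$.

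\begin{prop}\label{prop:flat}
Let $s_t$ be scalar conductivities with a common bound, equal to $1$ outside a fixed ball, such that $s_t-s\to0$ in $L^1$ as $t\to0$. Let $\Gs_t(x):=s_t(x',x_d/t)$. Then
\begin{equation}\label{flatPT}
t^{-1}M(\Gs_t)\to\diag\Big(\int(s-1),\ \dots,\ \int(s-1),\ \int(1-s^{-1})\Big).
\end{equation}
Moreover, the square of the $L^2$ norm of $\nabla u_a-a$ over $\{x:s(x',x_d/t)=1\}$ is $o(t)$.
\end{prop}

\begin{proof}
Let $\Theta x=(x',tx_d)$ and $V=\R e_d$, so that $\GG_V$ is multiplication by $e_de_d^\top$. The field $F=(s-1)(a',a_d/s)$ satisfies $F=(s-1)(a-\GG_VF)$. Apply \eqref{residual} with $P=F\circ\Theta^{-1}$ and change variables. By \eqref{scaling}, we obtain $P_a\circ\Theta\to F$ in $L^2$, which gives \eqref{flatPT}. It also follows that $(\nabla u_a-a)\circ\Theta\to-\GG_VF$, and this field vanishes where $s=1$.
\end{proof}

Finally, we recall the periodic homogenization theorem (see \cite[Chapter 1]{Allaire}). Let $s$ be a periodic function with positive upper and lower bounds. There is a constant symmetric matrix $s^*$ such that, if $\nabla\cdot s(jx)\nabla u_j=0$ in an open set and $u_j\rightharpoonup u$ in $H^1$, then $s(jx)\nabla u_j\rightharpoonup s^*\nabla u$ in $L^2$. For layers with unit normal $n$ and conductivities $c$ and $c_0$, in proportions $\theta$ and $1-\theta$, the matrix $s^*$ is the \emph{laminate}
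\begin{equation}\label{laminate}
\big(\theta c+(1-\theta)c_0\big)(I-nn^\top)+\Big(\frac\theta c+\frac{1-\theta}{c_0}\Big)^{-1}nn^\top .
\end{equation}
For a cubic array of cubes of conductivity $k$ in a medium of conductivity $1$, the matrix $s^*$ is scalar by symmetry. It varies continuously from $1$ to $k$ with the size of the cubes.

\begin{prop}\label{prop:hom}
Let $\Mcal$ be the closure of the set of all $M(D,S)$, and let $\mathcal I$ be the closed interval with endpoints $1$ and $k$. Let $\Gs$ be a conductivity equal to $k_c$ on $D$. Suppose that outside $D$ it takes finitely many values, all in $\mathcal I$, except on finitely many disjoint balls, on each of which it is a laminate with $c,c_0\in\mathcal I$. Then $M(\Gs)\in\Mcal$.
\end{prop}

\begin{proof}
Suppose that $\Gs$ equals a homogenized matrix $s^*$ on each of finitely many disjoint bounded open sets. Let $\Gs_j$ be obtained by replacing $s^*$ by $s(jx)$ on these sets. The polarization fields of $\Gs_j$ are bounded in $L^2$, and by the homogenization theorem every weak limit solves \eqref{LS} for $\Gs$. Hence $M(\Gs_j)\to M(\Gs)$.

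Using layers, we may therefore assume that there are no laminates. By Proposition \ref{prop:stab} we may further assume that, outside $D$, the function $\Gs$ differs from $1$ only on finitely many disjoint cubes, on each of which it is constant. Using cubic arrays, we then obtain $M(\Gs)$ as a limit of matrices $M(D,S)$.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

Let $\Ccal$ be the set of definite symmetric matrices $M$ which have the sign of $k_c-1$ and satisfy $\alpha(M)<\gamma$. It is an open cone. We prove the following statement, whose case $S_0=\emptyset$ is Theorem \ref{thm:exist}.

\begin{prop}\label{prop:exist}
Suppose that $M(D,S_0)\in\Ccal$ for some bounded measurable set $S_0\subset\R^d\setminus D$. Then for every $N$ the core $D$ has a smooth coating which is neutral of order $N$. If $S_0=\emptyset$ and $D$ is star-shaped, the coating can be chosen as in Theorem \ref{thm:exist}.
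\end{prop}

Let $\Gs^0$ be the conductivity associated with $(D,S_0)$. If $S_0=\emptyset$ and $D$ is star-shaped, let $O=D$. Otherwise let $O=\{|x|<r_0\}$ be a ball containing $\ol D\cup\ol{S_0}$. In both cases $O$ is star-shaped, and we denote its radial function by $\rho$.

Let $\Hcal$ be the space of vector fields $H=(H_1,\dots,H_d)$ whose components are harmonic polynomials of degree at most $N$, such that $H(0)=0$ and $\nabla H(0)$ is symmetric. For $\Ge>0$ and a conductivity $\Gs$, define an element $\mom_\Ge(\Gs)$ of the dual space $\Hcal^*$ by
$$
\mom_\Ge(\Gs)[H]:=\sum_{i=1}^d\int(\nabla H_i)(\Ge x)\cdot P_{e_i}(x)\,dx .
$$
Since $M(\Gs)$ is symmetric, the right-hand side vanishes automatically if $H$ is an antisymmetric linear field. So $\mom_\Ge(\Gs)=0$, for one value of $\Ge$, implies \eqref{moments}.

\medskip
\noindent{\bf Rods}. A \emph{rod} is a set
$$
Z=\{s\Go+y:\ 0\le s<\ell,\ y\in\Ecal\},
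$$
where $|\Go|=1$, $\ell>0$, and $\Ecal$ is an ellipsoid in $\Go^\perp$ centered at $0$ (an interval if $d=2$). The Newtonian potential of an ellipsoid is quadratic inside it. Hence
\begin{equation}\label{depol}
\GG_{\Go^\perp}(\chi_Zb)=L_Zb\quad\mbox{in $Z$,\quad for all } b\in\R^d,
\end{equation}
where $L_Z$ is the classical depolarization matrix of $\Ecal$ (see \cite{Milton}). It is positive semidefinite, has trace $1$, annihilates $\Go$, and does not change when $\Ecal$ is dilated. It equals $(I-\Go\Go^\top)/(d-1)$ if $\Ecal$ is a ball. It tends to $nn^\top$ as $\Ecal$ is flattened in a unit direction $n\perp\Go$.

Put $B_Z:=(I+(k-1)L_Z)^{-1}$. In the two cases just mentioned, $B_Z$ equals or tends to
\begin{equation}\label{extreme}
\frac{I+\gamma_1\Go\Go^\top}{1+\gamma_1}\quad\mbox{and}\quad I+\gamma_2nn^\top,\qquad\mbox{where }\gamma_1=\frac{k-1}{d-1},\quad\gamma_2=\frac1k-1 .
\end{equation}
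Note that $\gamma=\max\{\gamma_1,\gamma_2\}$. For a rod $Z$ and a symmetric matrix $A$, define $\mu_Z,\mu_A\in\Hcal^*$ by
$$
\mu_Z[H]:=\frac1\ell\int_0^\ell B_Z:\nabla H(s\Go)\,ds,\qquad\mu_A[H]:=A:\nabla H(0).
$$

\begin{prop}\label{prop:cone}
If $A$ is positive definite and $\alpha(A)<\gamma$, then $\mu_A$ is an interior point of the convex cone generated by the functionals $\mu_Z$.
\end{prop}

\begin{proof}
By the separation theorem, it suffices to show that $\mu_A[H]>0$ whenever $H\in\Hcal\setminus\{0\}$ satisfies $\mu_Z[H]\ge0$ for all rods $Z$.

We first show that such an $H$ is linear. Suppose that its leading homogeneous part $W$ has degree $m\ge2$. Letting $\ell\to\infty$, we find that $B_Z:\nabla W(\Go)\ge0$. On the unit sphere put
$$
f:=\nabla\cdot W,\qquad g:=\Go\cdot(\nabla W)\Go=m\,\Go\cdot W .
$$
By \eqref{extreme},
\begin{equation}\label{twoineq}
f+\gamma_1g\ge0,\qquad f+\gamma_2\,n\cdot(\nabla W)n\ge0\quad\mbox{for all unit vectors }n\perp\Go .
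\end{equation}
Spherical harmonics of different degrees are orthogonal, so $f$ and $g$ have mean zero. The average of $n\cdot(\nabla W)n$ over $n\perp\Go$ is $(f-g)/(d-1)$, which has mean zero as well. Hence both inequalities in \eqref{twoineq} are equalities.

If $d=2$, write $W_1+iW_2=c_1z^m+\ol{c_2z^m}$ with $z=x_1+ix_2$. On $|z|=1$ we have
$$
0=f+\gamma_1g=m\operatorname{Re}\big((k+1)c_1z^{m-1}+(k-1)c_2z^{m+1}\big),
$$
so $W=0$. If $d\ge3$, then $f=-\gamma_1g$ and $(d-1)f+\gamma_2(f-g)=0$. Since
$$
(d-1+\gamma_2)\gamma_1+\gamma_2=\frac{(d-2)(k-1)^2}{(d-1)k}\ne0,
$$
it follows that $f=g=0$. Thus $W$ is tangent to the sphere, and $n\cdot(\nabla W)n=0$ for all tangent vectors $n$. So $W$ is a Killing field of the sphere, and is therefore the restriction of a linear map. As its components are spherical harmonics of degree $m\ge2$, again $W=0$. In both cases we have a contradiction.

Therefore $H(x)=\Lambda x$ with $\Lambda\ne0$ symmetric. By \eqref{extreme},
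\begin{equation}\label{Lambda}
\Lambda:(I+\gamma nn^\top)\ge0\quad\mbox{for all unit vectors }n .
\end{equation}
Write $A=\sum_i\lambda_in_in_i^\top$ with orthonormal $n_i$, and let $c=\tr A/(d+\gamma)$. The hypothesis $\alpha(A)<\gamma$ says that $\lambda_i>c$ for all $i$, and we have
$$
A=\sum_{i=1}^d\frac{\lambda_i-c}{\gamma}\,(I+\gamma n_in_i^\top).
$$
Hence $\Lambda:A\ge0$. If $\Lambda:A=0$, then equality holds in \eqref{Lambda} for each $n_i$, and summation gives $\tr\Lambda=0$. Then \eqref{Lambda} gives $\Lambda\ge0$, so that $\Lambda=0$, which is excluded.
\end{proof}

We apply this to $A:=M(\Gs^0)/(1-k)$. An interior point of the cone remains in the cone after we subtract a small multiple of a sum of generators which span $\Hcal^*$. So there are rods $Z_1,\dots,Z_J$ such that the $\mu_{Z_j}$ span $\Hcal^*$ and $\mu_A$ is a combination of them with strictly positive coefficients. Both properties persist under small rotations of the rods. We may thus assume that no two of the axes $\Go_j$ are parallel. Fixing a norm on $\Hcal^*$, we obtain $\delta>0$ and affine functions $v_j$, positive on the ball $\mathcal B:=\{\zeta\in\Hcal^*:|\zeta|\le3\delta\}$, such that
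\begin{equation}\label{affine}
\mu_{M(\Gs^0)}+(k-1)\sum_{j=1}^Jv_j(\zeta)\mu_{Z_j}=\zeta,\qquad\zeta\in\mathcal B .
\end{equation}

\medskip
\noindent{\bf Stretching the rods}. Let $Z_j(\zeta)$ be the rod of volume $v_j(\zeta)$ obtained by dilating the cross-section of $Z_j$. Let $\Theta_j$ be the volume preserving linear map which multiplies $\Go_j$ by $\Ge^{-1}$ and $\Go_j^\perp$ by $\Ge^{1/(d-1)}$. Put $Y_0:=O$ and $Y_j:=\Theta_jZ_j(\zeta)$. Let $\Gs_{\Ge,\zeta}$ be equal to $\Gs^0$ in $O$, to $k$ in $\bigcup_jY_j\setminus O$, and to $1$ elsewhere. We claim that
\begin{equation}\label{limit}
\mom_\Ge(\Gs_{\Ge,\zeta})\to\zeta\quad\mbox{as $\Ge\to0$, uniformly on }\mathcal B .
\end{equation}

It is enough to consider sequences $\Ge\to0$ and $\zeta\to\zeta_*$. Fix $a$ and let
$$
P^0:=P_a^0,\qquad P^j:=(k-1)\chi_{Y_j}B_{Z_j}a\quad(j\ge1),\qquad P:=\sum_{j=0}^JP^j .
$$
Put $\Theta_0:=I$. By \eqref{scaling} and \eqref{depol}, each $(\GG P^j)\circ\Theta_j$ converges in $L^2$. For $j\geq1$ the limit equals $(k-1)L_{Z_j}B_{Z_j}a$ on $Z_j(\zeta_*)$.

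Since the axes are not parallel, $|\Theta_iX\cap\Theta_jX|\to0$ for every bounded set $X$ if $i\ne j$. This has two consequences. First, $\|\GG P^i\|_{Y_j}\to0$ for $i\ne j$, because the sets $\Theta_i^{-1}Y_j$ meet each bounded set in a set whose measure tends to $0$. Second, the set of points lying in more than one $Y_j$ has measure tending to $0$, so that the $L^2$ norms of $a$, $P^j$ and $\GG P^j$ over this set tend to $0$.

Now consider $P-(\Gs_{\Ge,\zeta}-1)(a-\GG P)$, which vanishes outside $\bigcup_jY_j$. Up to an error tending to $0$ in $L^2$, it equals $P^0-(\Gs^0-1)(a-\GG P^0)=0$ on $Y_0$, and on $Y_j$ with $j\ge1$ it equals
$$
(k-1)\big(B_{Z_j}a-a+(k-1)L_{Z_j}B_{Z_j}a\big)=0 .
$$
By \eqref{residual}, $\|P_a-P\|\to0$. The set $\bigcup_jY_j$ has bounded measure, and $\Ge x$ is bounded on it. So we may replace $P_a$ by $P$ in computing the limit of $\mom_\Ge$. Since $\Ge\Theta_j(s\Go_j+y)\to s\Go_j$, this limit is the left-hand side of \eqref{affine} at $\zeta_*$. This proves \eqref{limit}.

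We fix $\Ge$ so that $|\mom_\Ge(\Gs_{\Ge,\zeta})-\zeta|<\delta$ on $\mathcal B$, and we write $\Gs_\zeta=\Gs_{\Ge,\zeta}$.

\medskip
\noindent{\bf Reduction to an approximation problem}. Suppose that $\{\GO_\zeta\}_{\zeta\in\mathcal B}$ is a family of coatings, contained in a fixed ball, whose conductivities $\tilde\Gs_\zeta$ depend continuously on $\zeta$ in $L^1$. By Proposition \ref{prop:stab}, the map $\zeta\mapsto\mom_\Ge(\tilde\Gs_\zeta)$ is continuous. By the same proposition and the compactness of $\mathcal B$, if
\begin{equation}\label{close}
\sup_{\zeta\in\mathcal B}\|\tilde\Gs_\zeta-\Gs_\zeta\|_{L^1}\ \mbox{ is sufficiently small},
\end{equation}
then $|\mom_\Ge(\tilde\Gs_\zeta)-\zeta|<2\delta$ on $\mathcal B$. The map $\zeta\mapsto\zeta-\mom_\Ge(\tilde\Gs_\zeta)$ then sends $\mathcal B$ into itself and has a fixed point by Brouwer's theorem. At this point $\mom_\Ge(\tilde\Gs_\zeta)=0$, and $\GO_\zeta$ is neutral of order $N$. It remains to construct families satisfying \eqref{close}.

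\medskip
\noindent{\bf Star-shaped cores}. Each $Y_j$ with $j\ge1$ is convex and contains $0$. Up to a null set, $\bigcup_{j\geq0}Y_j$ is therefore $\{r\Go:r<\rho_\zeta(\Go)\}$ for a measurable function $\rho_\zeta\ge\rho$. The functions $\rho_\zeta$ are uniformly bounded and depend continuously on $\zeta$ in $L^1$. Let $\mathcal K_m$ be the integral operator on the sphere with kernel $c_m(1+\Go\cdot\Go')^m$, normalized by $\mathcal K_m1=1$, and put
$$
\tilde\rho_\zeta:=\mathcal K_m\rho_\zeta+\|\mathcal K_m\rho-\rho\|_\infty+1/m .
$$
Then $\tilde\rho_\zeta>\rho$, and $\tilde\rho_\zeta$ is a polynomial in $\Go$ whose coefficients are continuous in $\zeta$. The kernels form an approximate identity. So, as $m\to\infty$, the functions $\tilde\rho_\zeta$ stay uniformly bounded and converge to $\rho_\zeta$ in $L^1$, uniformly in $\zeta$. If $O=D$, the domains $\GO_\zeta$ with radial functions $\tilde\rho_\zeta$ satisfy \eqref{close} for large $m$, and the proof is complete in this case.

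\medskip
\noindent{\bf General cores}. Now $O=\{|x|<r_0\}$. With $\tilde\rho_\zeta$ as above and $m$ large, it suffices to approximate the sets
$$
X_\zeta:=D\cup S_0\cup\{r\Go:\ r_0\le r<\tilde\rho_\zeta(\Go)\}
$$
in measure, uniformly in $\zeta$, by a continuous family of smooth coatings.

Choose $r_1>\sup_{\zeta,\Go}\tilde\rho_\zeta(\Go)$, independently of $m$. Let $\eta$ be a smooth function on $\R$ which is positive on $(r_0,r_1)$ and zero elsewhere, and let $\psi_s$ be the flow of $\dot r=\eta(r)$. Define
$$
\Phi_\zeta(r\Go):=\psi_{s(\zeta,\Go)}(r)\,\Go,\qquad s(\zeta,\Go):=\int_{\tilde\rho_0(\Go)}^{\tilde\rho_\zeta(\Go)}\frac{dr}{\eta(r)} .
$$
The maps $\Phi_\zeta$ are smooth diffeomorphisms of $\R^d$, continuous in $\zeta$ in the $C^1$ topology. They equal the identity on $O$ and for $|x|\geq r_1$, and $\Phi_\zeta(X_0)=X_\zeta$. So it is enough to approximate the single set $X_0$ in measure by smooth coatings $\GO\subset\{|x|<r_1+1\}$, and then to take $\GO_\zeta=\Phi_\zeta(\GO)$.

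Take a smooth connected neighborhood of $\ol D$ and fill in the bounded components of its complement. The result is a smooth coating $\GO'$. Since $D$ has connected exterior, $|\GO'\setminus D|$ tends to $0$ as the neighborhood shrinks to $\ol D$. Next approximate $X_0\setminus\ol{\GO'}$ in measure by finitely many disjoint closed balls in $\{|x|<r_1\}\setminus\ol{\GO'}$. The complement of $\ol{\GO'}$ and these balls in $\{|x|<r_1+1\}$ is connected. Join the balls to $\GO'$, one after another, by disjoint tubes of small volume around simple arcs in this complement, and round off the corners. Attaching a ball by one tube does not change the topological type of the domain or disconnect its exterior. We obtain the required $\GO$, and Proposition \ref{prop:exist} is proved. \qed

\begin{rem}
A Lipschitz domain can be approximated from outside by smooth domains diffeomorphic to it \cite{BZ}. If $\GO'$ is chosen in this way, the final coating is diffeomorphic to $D$. In particular, it is simply connected whenever $D$ is.
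\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
If $M_D$ is scalar, then $\alpha(M_D)=0$ and Theorem \ref{thm:exist} applies. Conversely, suppose that there are weakly neutral shells $S$ along a sequence $k\to1$. Let $\Gs^0$ be the conductivity of the uncoated core. For a unit vector $a$ we have $\nabla u_a^0-a\in L^2$, so $\|\nabla u_a^0\|_S=|S|^{1/2}+O(1)$. Since $R\to I$ in norm, \eqref{resolvent} gives
$$
|a\cdot M_Da|^{1/2}=(1+o(1))\,|k-1|^{1/2}\big(|S|^{1/2}+O(1)\big).
$$
Thus $|a\cdot M_Da|=\lim|k-1||S|$ is independent of $a$. As $M_D$ is definite, it is scalar.
\end{proof}

\section{Proofs of Theorems \ref{thm:flat} and \ref{thm:main}}\label{sec:flat}

Suppose that, along a sequence $t\to0$, there are bounded measurable sets $S=S_t\subset\R^d\setminus D_t$ with $M(D_t,S)=0$. We show that \eqref{sharp} holds and that the sets $D_t\cup S$ cannot all be convex. This proves Theorem \ref{thm:flat}. We use \eqref{Tdef}--\eqref{jensen}, with $\Gs^0$ the conductivity of the uncoated core $D_t$. Constants are independent of $t$.

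\medskip
\noindent{\bf The size of the shell}. By Proposition \ref{prop:flat},
$$
M_{D_t}=t|D|(k_c-1)\diag(1,\dots,1,1/k_c)+o(t),\qquad\|\nabla u^0_{e_i}-e_i\|_S^2=o(t).
$$
By \eqref{resolvent}, $(k-1)\la\nabla u^0_{e_i},R\nabla u^0_{e_i}\ra_S=-(M_{D_t})_{ii}$. Since the spectrum of $R$ lies between $1$ and $1/k$, it follows that
\begin{equation}\label{size}
C^{-1}t\le|S|\le Ct .
\end{equation}
Put $\beta_i:=|S|^{-1}\la e_i,Re_i\ra_S$ and $\tau_i:=|S|^{-1}\la e_i,Te_i\ra_S$. Then $(k-1)|S|\beta_i=-(M_{D_t})_{ii}+o(t)$, and hence
\begin{equation}\label{ratio}
\beta_i/\beta_d\to k_c\qquad(i<d).
\end{equation}

\medskip
\noindent{\bf A trace inequality}. We claim that
\begin{equation}\label{trace}
\sum_{i<d}\tau_i\le1+o(1).
\end{equation}
Let $\nabla\phi_i$ solve \eqref{Tdef} with $F=\chi_Se_i$, and put
$$
X:=|S|\sum_{i<d}\tau_i=\int_S\sum_{i<d}\p_i\phi_i=\sum_{i<d}\int\Gs^0|\nabla\phi_i|^2,\qquad
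\mathcal J:=\sum_{i,j<d}\big(\p_i\phi_i\,\p_j\phi_j-\p_j\phi_i\,\p_i\phi_j\big).
$$
We have $(\sum_{i<d}\p_i\phi_i)^2\le\sum_{i<d}|\nabla\phi_i|^2+\mathcal J$ pointwise. Also $\int_{\R^d}\mathcal J=0$, by approximation with test functions. We apply the Cauchy--Schwarz inequality on $S$ and then enlarge $S$ to $\R^d\setminus D_t$, where $\Gs^0=1$. This yields
$$
X^2\le|S|\Big(X-\int_{D_t}\mathcal J\Big).
$$
In view of \eqref{size}, the claim follows once we show that $\int_{D_t}\mathcal J=o(t)$.

We use Meyers' estimate \cite{Meyers}: there are $p>2$ and $C$, depending only on $d$ and $k_c$, such that the solution of \eqref{Tdef} satisfies $\|\nabla\phi\|_{L^p}\le C\|F\|_{L^p}$. In the whole space it is quickly proved. With $\kappa=\max\Gs^0$, equation \eqref{Tdef} reads
$$
\nabla\phi=\GG\big((1-\Gs^0/\kappa)\nabla\phi\big)+\kappa^{-1}\GG F .
$$
The norm of $\GG$ on $L^p$ tends to $1$ as $p\to2$, by interpolation. So the Neumann series converges in both $L^2$ and $L^p$ if $p$ is close to $2$.

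It follows that $\|\mathcal J\|_{L^{p/2}}\le Ct^{2/p}$. Let $q$ be the exponent conjugate to $p/2$, and for $\psi\in L^q(\R^d)$ let $\psi_t(x):=\psi(x',x_d/t)$. By H\"older's inequality,
\begin{equation}\label{holder}
\Big|t^{-1}\int\psi_t\mathcal J\Big|\le C\|\psi\|_{L^q}.
\end{equation}
Now let $\psi$ be a test function. The supports of the $\psi_t$ lie in a fixed ball and have measure $O(t)$. Let $c_i$ be the mean of $\phi_i$ over this ball. Integration by parts gives
$$
\int\psi_t\mathcal J=-\sum_{i,j<d}\int(\phi_i-c_i)\big(\p_i\psi_t\,\p_j\phi_j-\p_j\psi_t\,\p_i\phi_j\big).
$$
Only derivatives of $\psi_t$ in the directions $x'$ occur, and these are bounded. By the Sobolev--Poincar\'e inequality with an exponent larger than $2$ and H\"older's inequality, the $L^2$ norm of $\phi_i-c_i$ over the support of $\psi_t$ is $o(1)\|\nabla\phi_i\|$. Since $\|\nabla\phi_i\|\le Ct^{1/2}$, we obtain $\int\psi_t\mathcal J=o(t)$. By \eqref{holder} and density, this holds for all $\psi\in L^q$. The choice $\psi=\chi_D$ completes the proof of \eqref{trace}.

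\medskip
\noindent{\bf Proof of (i)}. By \eqref{trace}, after passing to a subsequence, there is $i<d$ with $\tau_i\le(d-1)^{-1}+o(1)$. If $k<1<k_c$, then $\beta_d\ge1$, and \eqref{jensen} gives $\beta_i\le1+(K_s-1)\tau_i$. If $k_c<1<k$, then $\beta_d\le1$, and \eqref{jensen} gives $1/\beta_i\le1+(K_s-1)\tau_i$. In both cases \eqref{ratio} yields
$$
K_c\le1+\frac{K_s-1}{d-1},
$$
which is \eqref{sharp}.

\medskip
\noindent{\bf Proof of (ii)}. Suppose that the sets $D_t\cup S$ are convex. Their images under $x\mapsto(x',x_d/t)$ are convex, contain $D$, and have bounded volume by \eqref{size}. They therefore lie in a fixed ball, and a subsequence converges in measure. So Proposition \ref{prop:flat} applies to the coated inclusions, with a limit $s$ equal to $k_c$ on $D$. Their PTs vanish, so the first and last diagonal entries in \eqref{flatPT} are zero. But the difference of these entries is $\int(s-1)^2/s>0$, a contradiction. \qed

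\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:core} and Theorem \ref{thm:exist}, (iii) implies (ii). Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm:flat}.
\end{proof}

\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

With $D$ and $k_c$ fixed, the conductivity $k$ is determined by the contrast $K=K_s$. We write $\Mcal(K)$ and $\Ccal(K)$ for the sets $\Mcal$ and $\Ccal$ of Proposition \ref{prop:hom} and section \ref{sec:exist}. Let
$$
\mathcal A:=\{K>1:\ \Mcal(K)\cap\Ccal(K)\ne\emptyset\}.
$$
Since $\Ccal(K)$ is open, $K\in\mathcal A$ if and only if some $M(D,S)$ belongs to $\Ccal(K)$. For fixed $S$, both $M(D,S)$ and $\gamma$ are continuous in $K$, so $\mathcal A$ is open. The cone $\Ccal(K)$ increases with $K$, and so does $\Mcal(K)$ by Proposition \ref{prop:hom}. Finally, $1+(d-1)(K_c-1)\in\mathcal A$ by Proposition \ref{prop:core}. Therefore
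$$
\mathcal A=(K^*,\infty)\qquad\mbox{with }1\le K^*<1+(d-1)(K_c-1),
$$
and assertion (i) follows from Proposition \ref{prop:exist}.

Let $\GO$ be a weakly neutral coating with contrast $K$, and let $\Gs$ be its conductivity. To prove (ii) and (iii), we show that
\begin{itemize}
\item[(a)] every $K'>K$ belongs to $\mathcal A$;
\item[(b)] $K\in\mathcal A$ if $d=2$ and $\GO$ is smooth.
\end{itemize}

We use the following form of unique continuation. If $a\ne0$, then $u_a$ is not constant in the part of $\GO$ near a point of $\p\GO$. If $\GO$ is smooth, then $\nabla u_a$ does not vanish on an open piece of $\p\GO$ either. Indeed, in each case the exterior part of $u_a$, continued by a constant, would be harmonic across a piece of $\p\GO$. Then $u_a$ would be constant in the connected exterior of $\GO$, contrary to \eqref{main}.

\medskip
\noindent{\bf Inserting laminates}. Suppose that $K'\ge K$ and $K'\notin\mathcal A$. Let $k'$ be the shell conductivity with contrast $K'$, and let $\mathcal I'$ be the closed interval with endpoints $1$ and $k'$. Define the matrix field $U$ by $U(x)a=\nabla u_a(x)$. For $x\notin\ol D\cup\p\GO$, $c\in\mathcal I'$ and a unit vector $n$, the laminate \eqref{laminate} with $c_0=\Gs(x)$ equals $\Gs(x)I+\theta B+O(\theta^2)$, where
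$$
B=B(x,c,n):=(c-\Gs(x))I-\frac{(c-\Gs(x))^2}{c}\,nn^\top .
$$

We claim that the convex cone generated by the matrices $U(x)^\top B(x,c,n)U(x)$ is not the whole space of symmetric matrices. Otherwise some finite sum $\sum_jw_jU(x_j)^\top B_jU(x_j)$ with $w_j>0$ belongs to the open cone $\Ccal(K')$. Since $U$ is continuous near each $x_j$, there are small disjoint balls $V_j$, with $V_j$ near $x_j$, such that
$$
M_1:=\sum_j\frac{w_j}{|V_j|}\int_{V_j}U^\top B_jU\,dx\in\Ccal(K').
$$
Replace $\Gs$ in $V_j$ by the corresponding laminate with proportion $\theta w_j/|V_j|$. Since $M(\Gs)=0$, identity \eqref{diff} and Proposition \ref{prop:stab} show that the new PT is $\theta M_1+o(\theta)$. It belongs to $\Ccal(K')$ for small $\theta>0$, and to $\Mcal(K')$ by Proposition \ref{prop:hom}. This contradicts $K'\notin\mathcal A$.

By the separation theorem there is a symmetric matrix $\Lambda\ne0$ such that $Q:=U\Lambda U^\top$ satisfies
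\begin{equation}\label{weier}
(c-\Gs(x))\tr Q(x)\ge\frac{(c-\Gs(x))^2}{c}\,n\cdot Q(x)n
\end{equation}
for all $x$, $c$ and $n$ as above. If $\Lambda=\sum_i\lambda_ia_ia_i^\top$ with orthonormal $a_i$, then $Q=\sum_i\lambda_i\nabla u_{a_i}\nabla u_{a_i}^\top$. We derive a contradiction from \eqref{weier} in each of the two cases.

\medskip
\noindent{\bf Proof of (a)}. Here $k$ is an interior point of $\mathcal I'$. Let $x$ be in the shell. Letting $c\to k$ from both sides in \eqref{weier}, we find that $\tr Q=0$. Then \eqref{weier} gives $Q\le0$, so $Q=0$ in the shell. Let $V$ be the intersection of $\GO$ with a small neighborhood of a point of $\p\GO$, chosen so that $V$ is connected and lies in the shell.

If $\Lambda$ is semidefinite, then some $u_{a_i}$ is constant in $V$, which is impossible. Otherwise, since $d\le3$, we may assume that $\lambda_1$ is the only eigenvalue of its sign and that $\lambda_2$ has the opposite sign. Since $Q=0$, every vector orthogonal to $\nabla u_{a_1}$ is orthogonal to $\nabla u_{a_2}$. Near a point of $V$ where $\nabla u_{a_1}\ne0$, we thus have $u_{a_2}=f(u_{a_1})$ for a smooth function $f$. Both functions are harmonic, so $f''=0$. Hence, for some constant $c'$, the function $u_{a_2-c'a_1}$ is constant in an open subset of $V$, and therefore in $V$. This is again impossible.

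\medskip
\noindent{\bf Proof of (b)}. Here $K'=K$. Since $\p\GO$ is smooth, $U$ is continuous up to $\p\GO$ from each side. Let $q_{ij}$ be the entries of the exterior limit $Q_+$ in the frame $(\tau,\nu)$ formed by the unit tangent and the outward normal. By the transmission conditions, the interior limit has diagonal entries $q_{11}$ and $q_{22}/k^2$. Take $n=\nu$ in \eqref{weier}, with $c=k$ outside $\GO$ and $c=1$ inside. We get
$$
(k-1)(q_{11}+q_{22}/k)\ge0\quad\mbox{and}\quad(1-k)(q_{11}+q_{22}/k)\ge0 .
$$
So equality holds in \eqref{weier} for $Q_+$, $c=k$ and $n=\nu$. Consequently $\nu$ maximizes $n\cdot Q_+n$ and is an eigenvector of $Q_+$. Thus
\begin{equation}\label{interface}
kq_{11}+q_{22}=0,\qquad q_{12}=0\qquad\mbox{on }\p\GO .
\end{equation}

If $\Lambda$ is semidefinite, so is $Q_+$, and \eqref{interface} gives $Q_+=0$. Then some $\nabla u_{a_i}$ vanishes on $\p\GO$, which is impossible. Otherwise $\Lambda=ab^\top+ba^\top$ with $a,b\neq0$. Put $u=u_a$ and $v=u_b$. With derivatives taken from outside, \eqref{interface} reads
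$$
k\,\p_\tau u\,\p_\tau v+\p_\nu u\,\p_\nu v=0,\qquad\p_\nu u\,\p_\tau v+\p_\tau u\,\p_\nu v=0 .
$$
This is a linear system for $\nabla v$, which is nonzero on a dense subset of $\p\GO$. Its determinant therefore vanishes everywhere, that is,
$$
(\p_\nu u)^2=k(\p_\tau u)^2\quad\mbox{on }\p\GO .
$$
However, the maximum of $u$ over $\ol\GO$ is attained at a point of $\p\GO$, and $\p_\tau u=0$ there. In the shell near this point, $u$ is harmonic and not constant. So Hopf's lemma and the transmission condition give $\p_\nu u>0$ at this point. This contradiction completes the proof. \qed

\end{document}
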